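\documentclass[nofootinbib,onecolumn,pra,letterpaper]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Instrument-independent unsharpness measures of observables:\\ exact monotonicity thresholds and a construction for all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the paper [arXiv:2201.02578], Mitra introduced two instrument-independent measures of the unsharpness of an observable. They are the worst-case value $\cE$ and the average value $\cE'$ of the least probability that an outcome fails to repeat. Their monotonicity under white noise was shown there for dichotomic qubit observables and conjectured for all qubit observables. In this work, we decide it for every dimension $d\geq2$ and every number of outcomes $n$. The measure $\cE$ is monotone if and only if $n\leq3$, so this half of the conjecture is false. The measure $\cE'$ is monotone for all $n$ if and only if $d\leq9$, so the other half is true. For $d=10,\dots,16$, the least numbers of outcomes at which $\cE'$ fails are $91,56,28,10,6,5,5$, and for $d\geq17$ this number is $4$. Next, we replace the probability of a failed repetition by the mean number of failed repetitions. The resulting instrument-independent measures are monotone for all $d$ and $n$ under mixing with any trivial observable. We prove that, up to a factor, no other way of scoring the repetition probability has this property, and that every bounded score fails even for white noise. Finally, we relate these measures to the resource theory of sharpness.
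\end{abstract}

\maketitle

\section{Introduction}

A sharp observable can be measured so that a second measurement confirms the first, while an unsharp one generally cannot. Unsharpness has been quantified in several ways \cite{Carmeli,Busch,BaekSon,LiuLuo}. In Ref.~\cite{Mitra}, Mitra used the probability that the outcome does not repeat. The L\"uders instrument gives two such measures, and both were proved to be monotone under white noise. Optimizing over instruments gives two more, $\cE$ and $\cE'$. Their monotonicity was obtained only for dichotomic qubit observables, and Conjecture~1 of Ref.~\cite{Mitra} asserts it for all qubit observables.

Buscemi, Kobayashi and Minagawa later constructed a resource theory of sharpness, with a complete family of monotones defined by correlations with reference observables \cite{BKM}. Monotones based on robustness and on distances are also known \cite{SL,Tendick}. More recently, Baek, Jo and Nha related sharpness to the maximal coherence of a measurement, and noted that the worst-case L\"uders measure is not monotone under all free operations of that theory \cite{BJN}. Kuang \emph{et al.} proved that the unsharpness matrix of Ref.~\cite{LiuLuo} is monotone under prior-preserving channels \cite{Kuang}. These results do not decide how $\cE$ and $\cE'$ behave under white noise. To our knowledge, the conjecture has remained open.

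In this work, we settle the conjecture and its analogue for every dimension and every number of outcomes. Both measures turn out to fail in general. We therefore return to the aim of Ref.~\cite{Mitra} and construct, from the same repetition experiment, instrument-independent measures which are monotone under noise in all dimensions. We also show that this construction is essentially unique.

The paper proceeds as follows. Sec.~\ref{sec:prelim} contains the preliminaries. In Sec.~\ref{sec:E}, we find the exact range of monotonicity of $\cE$, and in Sec.~\ref{sec:Ep} that of $\cE'$. In Sec.~\ref{sec:R}, we construct the new measures and prove their monotonicity and uniqueness. In Sec.~\ref{sec:resource}, we relate them to the resource theory of Ref.~\cite{BKM}. We conclude in Sec.~\ref{sec:co}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Observables}

Let $\cH$ be a Hilbert space of finite dimension $d\geq2$. An observable with $n\geq2$ outcomes is a family $\cA=\{A_i\}_{i=1}^n$ of positive semidefinite operators (effects) with $\sum_iA_i=\Id$. For a state $\rho$, we write
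\begin{equation}
a_i=\|A_i\|,\qquad S=\sum_ia_i,\qquad p_i=\tr[\rho A_i],
\end{equation}
where $\|\cdot\|$ is the operator norm. Thus $0\leq p_i\leq a_i\leq1$ and $1\leq S\leq n$. An observable is \emph{trivial} if all its effects are multiples of $\Id$. Since $\sum_i(a_i\Id-A_i)=(S-1)\Id$ is a sum of positive operators, this happens exactly when $S=1$. We call $\cA$ \emph{sharp} if $a_i=1$ for all $i$, as in Ref.~\cite{BKM}. Every projection-valued measure without zero effects is sharp. The symbol $\Pi$ always denotes a rank-one projection.

\subsection{Quantum channels and fuzzifying processes}

A channel $\Lambda$ is a completely positive trace-preserving map. Its dual $\Lambda^*$ is positive and satisfies $\Lambda^*(\Id)=\Id$. The \emph{fuzzifying operations} of Ref.~\cite{BKM} send $\cA$ to the observable $\cB$ with
\begin{equation}
B_i=\mu\Lambda^*(A_i)+(1-\mu)q_i\Id,\label{eq:fuzz}
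\end{equation}
where $0\leq\mu\leq1$, $q$ is a probability vector, and $\Lambda$ may change the dimension. If $\Lambda$ is the identity, this is \emph{mixing with a trivial observable}. A special case is the addition of \emph{white noise},
\begin{equation}
A_i^\lambda=\lambda A_i+(1-\lambda)\frac{\Id}{n},\qquad0\leq\lambda\leq1.
\end{equation}
We say that a measure $\cM$ is \emph{monotone at $(d,n)$} if $\cM(\cA^\lambda)\geq\cM(\cA)$ for all $\lambda$ and all $n$-outcome observables in dimension $d$. Since $(\cA^\lambda)^{\lambda'}=\cA^{\lambda\lambda'}$, the function $\lambda\mapsto\cM(\cA^\lambda)$ is then non-increasing.

\subsection{Quantum instruments}

An $\cA$-compatible instrument $\cI=\{\Phi_i\}$ is a family of completely positive maps on the system with $\tr\Phi_i(\rho)=\tr[\rho A_i]$ for all $\rho$. Given the outcome $i$, a second measurement of $\cA$ repeats it with probability
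\begin{equation}
p_{i|i}=\frac{\tr[\Phi_i(\rho)A_i]}{p_i}\leq a_i.\label{eq:rep}
\end{equation}
Let $\ket{e_i}$ be a unit eigenvector of $A_i$ with eigenvalue $a_i$. The instrument $\Phi_i(\rho)=\tr[\rho A_i]\ket{e_i}\!\bra{e_i}$ attains equality for all $i$ and $\rho$ \cite{Mitra}.

\subsection{Quantifying unsharpness via the repetition of outcomes}

By Eq.~\eqref{eq:rep}, the least probability that the outcome does not repeat is
\begin{equation}
\cE(\rho;\cA)=1-x,\qquad x=\tr[\rho\cX^{\cA}]=\sum_ia_ip_i,\qquad\cX^{\cA}=\sum_ia_iA_i.
\end{equation}
Note that $x\geq\sum_ip_i^2\geq1/n$. The two measures of Ref.~\cite{Mitra} are
\begin{equation}
\cE(\cA)=\max_\rho\cE(\rho;\cA)=\|\Id-\cX^{\cA}\|,\qquad\cE'(\cA)=\cE(\Id/d;\cA).
\end{equation}
From $\|A_i^\lambda\|=\lambda a_i+(1-\lambda)/n$, we get $\cX^{\cA^\lambda}=\lambda^2\cX^{\cA}+\frac1n(1-\lambda)(1+\lambda S)\Id$. In particular, a state which maximizes $\cE(\rho;\cA)$ also maximizes $\cE(\rho;\cA^\lambda)$. Moreover,
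\begin{equation}
\cE(\rho;\cA^\lambda)-\cE(\rho;\cA)=(1-\lambda)\Big[(1-\lambda)\Big(x-\frac1n\Big)+\lambda\,\Delta(\rho;\cA)\Big],\qquad
\Delta(\rho;\cA)=2x-\frac{1+S}{n}.\label{eq:diff}
\end{equation}
Therefore, \emph{the left-hand side is non-negative for all $\lambda$ if and only if $\Delta(\rho;\cA)\geq0$}. At a maximizing state and at $\Id/d$, this is the criterion of Theorems~3 and 4 of Ref.~\cite{Mitra}. The conjecture states that both inequalities hold when $d=2$.

\section{Monotonicity of $\cE$ under the addition of white noise}\label{sec:E}

\subsection{The threshold in the number of outcomes}

It is convenient to rescale the effects. Put $M_i=nA_i$ and $b_i=\|M_i\|$. Then $\sum_iM_i=n\Id$, $b_i\leq n$, and
\begin{equation}
n^2\Delta(\rho;\cA)=2\sum_ib_i\tr[\rho M_i]-\sum_ib_i-n.\label{eq:scaled}
\end{equation}

\begin{lemma}\label{le:pad}
For every $n$-outcome observable $\cA$, there is an $(n+1)$-outcome observable $\cA^+$ on the same space such that $(n+1)^2\Delta(\rho;\cA^+)=n^2\Delta(\rho;\cA)$ for all $\rho$. Hence, if $\cE$ or $\cE'$ is not monotone at $(d,n)$, then it is not monotone at $(d,n+1)$.
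\end{lemma}

\begin{proof}
Append $M_{n+1}=\Id$ and set $A_i^+=M_i/(n+1)$. The right-hand side of Eq.~\eqref{eq:scaled} changes by $2-1-1=0$. The last statement follows because the criterion is $\min_\rho\Delta(\rho;\cA)\geq0$ for $\cE$, and $\Delta(\Id/d;\cA)\geq0$ for $\cE'$.
\end{proof}

\begin{example}\label{ex:four}
In any dimension $d\geq2$, let $A_1=\Pi$ and $A_2=A_3=A_4=(\Id-\Pi)/3$. Then $S=2$, and the least eigenvalue of $\cX^{\cA^\lambda}$ is $\frac14+\frac\lambda4-\frac{\lambda^2}6$. Therefore,
\begin{equation}
\cE(\cA^{3/4})=\frac{21}{32}<\frac23=\cE(\cA).
\end{equation}
\end{example}

\begin{theorem}\label{th:E}
The measure $\cE$ is monotone at $(d,n)$ if and only if $n\leq3$. For $n\leq3$, one has $\cE(\rho;\cA^\lambda)\geq\cE(\rho;\cA)$ for every state $\rho$.
\end{theorem}

\begin{proof}
Example~\ref{ex:four} and Lemma~\ref{le:pad} give the failure for $n\geq4$. By the same lemma, it remains to prove $\Delta\geq0$ for $n=3$, where
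\begin{equation}
\Delta=\sum_{i=1}^3a_i\Big(2p_i-\frac13\Big)-\frac13.
\end{equation}
Suppose that exactly $j$ of the $p_i$ are less than $1/6$, and let $z$ be their sum. Clearly, $j\leq2$. For these outcomes we use $a_i\leq1$. For the others we use $a_i\geq p_i$ and the Cauchy--Schwarz inequality. This gives
\begin{equation}
\Delta\geq2z-\frac j3+\frac{2(1-z)^2}{3-j}-\frac{1-z}3-\frac13.
\end{equation}
For $j=0$, we have $z=0$ and the bound is $0$. For $j=1$, it is $z^2+z/3\geq0$. For $j=2$, it is $2z^2-\frac53z+\frac23$, which has negative discriminant and is therefore positive.
\end{proof}

\subsection{The size of the violation}

The decrease in Example~\ref{ex:four} is small, but it can be much larger.

\begin{proposition}
Let $\cM$ be $\cE$ or $\cE'$. The supremum of $\cM(\cA)-\cM(\cA^\lambda)$ over all dimensions, observables and $\lambda$ is $1/4$. If $\cM(\cA)\leq1/2$, then $\cM(\cA^\lambda)\geq\cM(\cA)$ for all $\lambda$.
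\end{proposition}

\begin{proof}
Let $\rho$ be a maximizing state or $\Id/d$, respectively. Since $x\geq1/n$, we have $\Delta\geq(1-S)/n>-1$. By Eq.~\eqref{eq:diff}, the decrease is at most $\lambda(1-\lambda)\leq1/4$.

To approach this value, take $d=m^3$ with $m\geq2$. Let $\cA$ consist of $m^2$ mutually orthogonal rank-one projections and $m$ copies of $Q/m$, where $Q$ projects onto the remaining subspace. Then $n=m^2+m$, $S=m^2+1$ and $x\leq2/m$. At $\lambda=1/2$, the decrease is $\frac{2+S}{4n}-\frac34x$, which tends to $1/4$ as $m\to\infty$.

For the last statement, the Cauchy--Schwarz inequality gives $1\leq x\sum_{a_i>0}p_i/a_i$. Hence
\begin{equation}
\frac1x-1\leq\sum_{a_i>0}\frac{p_i}{a_i}(1-a_i)\leq n-S.
\end{equation}
Therefore, $n\Delta=2nx-1-S\geq(2x-1)(n-1/x)$, which is non-negative for $x\geq1/2$.
\end{proof}

\section{Monotonicity of $\cE'$ under the addition of white noise}\label{sec:Ep}

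For the averaged measure, the answer depends on both $d$ and $n$.

\begin{theorem}\label{th:Ep}
The measure $\cE'$ is monotone at $(d,n)$ if and only if $n<N(d)$, where
\begin{equation}
\begin{array}{c|ccccccccc}
d&\ \leq9\ &\ 10\ &\ 11\ &\ 12\ &\ 13\ &\ 14\ &\ 15\ &\ 16\ &\ \geq17\\\hline
N(d)&\infty&91&56&28&10&6&5&5&4
\end{array}
\end{equation}
\end{theorem}

By Eqs.~\eqref{eq:diff} and \eqref{eq:scaled}, we have to decide when
\begin{equation}
F=n^2\Delta(\Id/d;\cA)=\frac2d\sum_ib_i\tr M_i-\sum_ib_i-n\label{eq:F}
\end{equation}
can be negative. We first give observables with $F<0$, then derive lower bounds on $F$, and then show that the two match.

\subsection{Observables which violate monotonicity}

\begin{example}[$d=10,11$]\label{ex:a}
Let $M_i=\frac d3\ket i\!\bra i$ for $i\leq d$, where $\{\ket i\}$ is an orthonormal basis. Let the other $n-d$ operators equal $\frac{n-d/3}{n-d}\Id$. Then
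\begin{equation}
F=\frac d9\Big(9-d+\frac{8d}{n-d}\Big).
\end{equation}
This is $-10/729$ for $(d,n)=(10,91)$ and $-22/405$ for $(d,n)=(11,56)$.
\end{example}

\begin{example}[$d=12$]\label{ex:b}
Let $n=28$ and $M_i=T_i/128$, where
\begin{equation}
T_1=451\,\Pi,\quad T_2=T_3=T_4=138(\Id-\Pi),\quad T_5=97\,\Pi+134(\Id-\Pi),\quad T_6=\dots=T_{28}=132\,\Id.
\end{equation}
These operators sum to $3584\,\Id=28\cdot128\,\Id$. We have $\sum_i\|T_i\|=4035$ and
\begin{equation}
\sum_i\|T_i\|\tr T_i=451^2+3\cdot138\cdot1518+134\cdot1571+23\cdot132\cdot1584=5851391.
\end{equation}
Therefore, $F=[5851391-768(4035+3584)]/98304=-1/98304$.
\end{example}

\begin{example}[$d\geq13$]\label{ex:c}
Let $M_1=b\Pi$ with $0\leq b\leq n$, and let $M_i=(n\Id-b\Pi)/(n-1)$ for $i\geq2$. Then
\begin{equation}
F=\frac{2b^2}d-b+\frac{2n}{n-1}\Big(1-\frac bd\Big).
\end{equation}
For $(d,n,b)=(13,10,\frac{15}4)$, $(14,6,\frac{41}{10})$, $(15,5,4)$ and $(16,5,4)$, this is $-\frac5{936}$, $-\frac1{700}$, $-\frac1{30}$ and $-\frac18$, respectively. For $n=b=4$, it is $\frac{4(16-d)}{3d}$, which is negative for $d\geq17$.
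\end{example}

\subsection{Lower bounds on $F$}

We use an operator Lagrange multiplier for the constraint $\sum_iM_i=n\Id$, as is standard in the optimization of measurements \cite{YKL}. Here the multiplier is adapted to the leading eigenvectors of the largest effects. The effects need not commute. From now on, the outcomes are ordered so that $b_1\geq b_2\geq\dots\geq b_n$.

Let $0\leq s\leq t$, let $P$ be a projection of rank $r$, and put $Y=sP+t(\Id-P)$. Define
\begin{equation}
w=1-\frac rd,\qquad u=1+\frac2d\big[rs+(d-r)t\big],\qquad v=1+2wt,\qquad
K=\begin{cases}t,&v\leq2,\\ v^2/(8w),&v>2.\end{cases}\label{eq:par}
\end{equation}
Since $u=1+\frac2d\tr Y$ and $\sum_i\tr[YM_i]=n\tr Y$, Eq.~\eqref{eq:F} becomes
\begin{equation}
F=n(u-2)+\sum_ig_i,\qquad g_i=\frac2d\tr[(b_i\Id-Y)M_i]-b_i.\label{eq:split}
\end{equation}

\begin{lemma}\label{le:one}
The terms $g_i$ obey the following bounds.
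\begin{enumerate}
\item[(a)] If $b_i\leq s$, then $g_i\geq-u^2/8$.
\item[(b)] If $s\leq b_i\leq t$, then $g_i\geq-K$.
\item[(c)] If $b_i\geq t$, then $g_i\geq-b_i$. If in addition $P\ket{e_i}=\ket{e_i}$, then
\begin{equation}
g_i\geq\frac2db_i(b_i-s)-b_i\geq-\frac{(d+2s)^2}{8d}.\label{eq:peak}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We use $b_i\ket{e_i}\!\bra{e_i}\leq M_i\leq b_i\Id$.

(a) Here $b_i\Id-Y\leq0$. Replacing $M_i$ by $b_i\Id$ gives $g_i\geq2b_i^2-ub_i\geq-u^2/8$.

(b) We have $(b_i-s)\tr[PM_i]\geq0$ and $\tr[(\Id-P)M_i]\leq wdb_i$. Therefore, $g_i\geq2wb_i^2-vb_i$. If $v>2$, we use that this quadratic is at least $-v^2/(8w)$. If $v\leq2$, its derivative on $[0,t]$ is at most $4wt-v=v-2\leq0$, so it is at least its value $-t$ at $b_i=t$.

(c) Here $b_i\Id-Y\geq0$, which gives $g_i\geq-b_i$. Replacing $M_i$ by $b_i\ket{e_i}\!\bra{e_i}$ gives the first inequality in Eq.~\eqref{eq:peak}. Minimizing the quadratic gives the second.
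\end{proof}

First we take $Y$ proportional to the identity.

\begin{lemma}\label{le:scalar}
Each of the following conditions implies $F\geq0$:
\begin{enumerate}
\item[(i)] $d\leq9$;
\item[(ii)] $d\leq16$ and $b_1\leq13/6$;
\item[(iii)] $d\geq10$, and $b_k\geq d/6$ for some $k$ with $k(d-1)\geq n(d-9)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $P=\Id$ and $s=t=3/2$. Then $u=4$ and $F=\sum_i(g_i+2)$. The terms with $b_i\leq3/2$ are non-negative by Lemma~\ref{le:one}(a). For the other terms we use Eq.~\eqref{eq:peak}. In case (i),
\begin{equation}
g_i+2\geq\frac29b_i\Big(b_i-\frac32\Big)-b_i+2=\frac29(b_i-3)^2\geq0.
\end{equation}
In case (ii), $g_i+2\geq\frac18b_i(b_i-\frac32)-b_i+2$. This expression decreases on $[\frac32,\frac{13}6]$ and equals $\frac1{72}$ at the right endpoint.

In case (iii), take $P=\Id$ and $s=t=d/6$, so that $u=1+d/3$. Every term with $b_i\geq d/6$ is at least $-2d/9$. Every other term is at least $-(d+3)^2/72$, and $(d+3)^2/72-2d/9=(d-1)(d-9)/72>0$. Therefore,
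\begin{equation}
F\geq n\Big(\frac d3-1\Big)-k\,\frac{2d}9-(n-k)\frac{(d+3)^2}{72}=\frac{d-9}{72}\big[k(d-1)-n(d-9)\big]\geq0.\qedhere
\end{equation}
\end{proof}

Thus, for $10\leq d\leq16$, a violation needs at least one large effect but cannot have too many. The next lemma lets us deduce further large effects from those already found.

\begin{lemma}\label{le:step}
Let $1\leq k\leq r<\min\{d,n\}$ and $0\leq s\leq t$, and let $u$ and $K$ be as in Eq.~\eqref{eq:par}. Suppose that the numbers $H$ and $L$ satisfy
\begin{equation}
H\geq\max_{0\leq b\leq n}\Big[b-\frac2db(b-s)\Big],\qquad L\geq\max\Big\{\frac{u^2}8,K,H\Big\},\qquad G:=n(u-2-L)+k(L-H)\geq0.\label{eq:cert}
\end{equation}
If $F<0$ and $b_k\geq t$, then $b_{r+1}>L$.
\end{lemma}

\begin{proof}
Suppose that $b_{r+1}\leq L$. Choose a projection $P$ of rank $r$ whose range contains $\ket{e_1},\dots,\ket{e_r}$. If $b_i<t$, then $g_i\geq-L$ by parts (a) and (b) of Lemma~\ref{le:one}. If $b_i\geq t$, part (c) gives $g_i\geq-H\geq-L$ for $i\leq r$, and $g_i\geq-b_i\geq-L$ for $i>r$. Thus all the $g_i$ are at least $-L$, and the first $k$ are at least $-H$. Eq.~\eqref{eq:split} now gives $F\geq G\geq0$, a contradiction.
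\end{proof}

\subsection{Proof of the exact thresholds}

\begin{table}[t]
\caption{Parameters for Lemma~\ref{le:step}, with $H=(d+2s)^2/(8d)$ and $L=u^2/8$, so that $G=k(L-H)-n(u-4)^2/8$. The entries $s,t,u$ are exact. The entries $K,H,L,G$ are the resulting rational numbers, truncated to four decimals. In each row, $K\leq L$, $H\leq L$ and $G>0$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$(d,n)$&$k$&$r$&$s$&$t$&$u$&$K$&$H$&$L$&$G$\\\hline
$(10,90)$&1&7&1.32&1.92&4&1.9296&1.9971&2.0000&0.0028\\
&8&9&1.6&2&4.28&2.0000&2.1780&2.2898&0.0124\\\hline
$(11,55)$&1&4&1.115&1.72&4&1.9977&1.9890&2.0000&0.0109\\
&5&7&1.4&2&233/55&2.0710&2.1640&2.2433&0.0121\\
&8&9&1.58&2.24&4.4&2.2400&2.2784&2.4200&0.0322\\
&10&10&1.74&2.4&4.6&2.4000&2.3826&2.6450&0.1488\\\hline
$(12,27)$&1&1&1.055&1.61&4.1275&2.1294&2.0738&2.1295&0.0007\\
&2&4&1.18&1.87&4.28&2.2881&2.1480&2.2898&0.0189\\
&5&8&1.5&2.25&4.5&2.3437&2.3437&2.5312&0.0937\\\hline
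$(13,9)$&1&1&1.13&1.76&115/26&2.4450&2.2391&2.4454&0.0049\\
&2&2&1.25&2&62/13&2.8400&2.3100&2.8431&0.4005\\\hline
$(14,5)$&1&1&1.25&2&137/28&2.9917&2.4308&2.9925&0.0634
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{th:Ep}]
Examples~\ref{ex:a}--\ref{ex:c} and Lemma~\ref{le:pad} show that $\cE'$ is not monotone for $n\geq N(d)$. Monotonicity for $n<N(d)$ follows from Lemma~\ref{le:scalar}(i) if $d\leq9$, and from Theorem~\ref{th:E} if $d\geq17$. By Lemma~\ref{le:pad}, it remains to treat $10\leq d\leq16$ with $n=N(d)-1$. Suppose that $F<0$. Then $b_1>13/6$ by Lemma~\ref{le:scalar}(ii). There are two cases.

\textbf{(I) $10\leq d\leq14$.} Every row of Table~\ref{tab} satisfies Eq.~\eqref{eq:cert}. For each $d$, the first row has $k=1$ and $t<13/6$. In each later row, $k$ equals $r+1$ of the previous row, and $t$ is at most $L$ of the previous row. Hence Lemma~\ref{le:step} applies to the rows in succession. The last row gives
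\begin{equation}
b_{10}>2.28,\qquad b_{11}>2.64,\qquad b_9>2.53,\qquad b_3>2.84,\qquad b_2>2.99
\end{equation}
for $d=10,11,12,13,14$, respectively. Each of these bounds exceeds $d/6$. For these five indices, the condition $k(d-1)\geq n(d-9)$ reads
\begin{equation}
90\geq90,\qquad110\geq110,\qquad99\geq81,\qquad36\geq36,\qquad26\geq25.
\end{equation}
Therefore, Lemma~\ref{le:scalar}(iii) gives $F\geq0$, a contradiction.

\textbf{(II) $d=15,16$.} Here $n=4$. Take $k=r=1$, so that $w=1-1/d$, and choose
\begin{equation}
s=1,\qquad t=\frac83-\frac1{2w},\qquad H=4-\frac{24}d,\qquad L=\frac{32w}9.
\end{equation}
Then $1<t<13/6$, $v=16w/3>4$ and $K=L$. Also, $u=v+2/d\leq v(1+\frac1{2d})\leq v/\sqrt w$, so $u^2/8\leq L$. The function $b-\frac2db(b-1)$ increases on $[0,4]$, so its maximum there is $H$, and $H<3<L$. Finally,
\begin{equation}
G=4(u-2)-3L-H=\frac{4(16-d)}{3d}\geq0.
\end{equation}
Lemma~\ref{le:step} gives $b_2>3>d/6$. Since $2(d-1)\geq4(d-9)$, Lemma~\ref{le:scalar}(iii) again gives $F\geq0$, a contradiction.
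\end{proof}

\begin{corollary}
Conjecture~1 of Ref.~\cite{Mitra} is true for $\cE'$. For $\cE$, it is true for at most three outcomes and false for every larger number of outcomes.
\end{corollary}

\section{Instrument-independent measures which are monotone in all dimensions}\label{sec:R}

\subsection{Construction and bounds of the measures $\cR$ and $\cR'$}

The measure $\cE(\rho;\cA)$ assigns the cost $1-p_{i|i}$ to the outcome $i$. We now allow other costs. A \emph{score} is a continuous, strictly decreasing function $f:(0,1]\to[0,\infty)$ with $f(1)=0$. We extend it to $0$ by its limit, which may be infinite. By Eq.~\eqref{eq:rep}, for an observable without zero effects,
\begin{equation}
\cE_f(\rho;\cA):=\min_{\cI}\sum_{i:\,p_i>0}p_if(p_{i|i})=\sum_ip_if(a_i).\label{eq:Ef}
\end{equation}
As before, we put $\cE_f(\cA)=\max_\rho\cE_f(\rho;\cA)$ and $\cE_f'(\cA)=\cE_f(\Id/d;\cA)$.

Suppose that Alice performs the two successive measurements on many independent copies of $\rho$. Among the runs with first outcome $i$, the mean number of failed repetitions before a successful one is $1/p_{i|i}-1$. This suggests the score $f(a)=1/a-1$, for which Eq.~\eqref{eq:Ef} becomes
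\begin{equation}
\cR(\rho;\cA)=\tr[\rho R^{\cA}]-1,\qquad R^{\cA}=\sum_i\hat A_i,\qquad\hat A_i=\frac{A_i}{\|A_i\|}.
\end{equation}
For a zero effect we set $\hat A_i=\Id$, which is its value after adding any amount of white noise. We define
\begin{equation}
\cR(\cA)=\|R^{\cA}\|-1,\qquad\cR'(\cA)=\frac1d\tr R^{\cA}-1.
\end{equation}
Both measures are independent of the values and labels of the outcomes, and are invariant under unitary conjugation.

\begin{lemma}\label{le:Rb}
For every observable,
\begin{equation}
\frac{n-S}d\leq\cR'(\cA)\leq\cR(\cA)\leq n-S\leq n-1.\label{eq:Rb}
\end{equation}
Each of $\cR$ and $\cR'$ vanishes exactly on the sharp observables and equals $n-1$ exactly on the trivial observables.
\end{lemma}

\begin{proof}
The numbers $y_i=\tr[\rho\hat A_i]$ lie in $[0,1]$ and satisfy $\sum_ia_iy_i=1$. Hence $\cR(\rho;\cA)=\sum_iy_i(1-a_i)$. For $\rho=\Id/d$, we also have $y_i\geq1/d$. This proves Eq.~\eqref{eq:Rb} and the statement on sharp observables. If $\cA$ is trivial, then $R^{\cA}=n\Id$. Conversely, the value $n-1$ forces $S=1$.
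\end{proof}

\begin{remark}
The value of $\cR(\rho;\cA)$ is obtained from the same experiment as that of $\cE(\rho;\cA)$, by recording the repetition frequency separately for each outcome. If all outcomes occur, any compatible instrument gives an upper bound on it, and the instrument described after Eq.~\eqref{eq:rep} gives its exact value.
\end{remark}

\subsection{Monotonicity of $\cR$ and $\cR'$ under fuzzifying processes}

\begin{theorem}\label{th:R}
If $\cB$ is obtained from $\cA$ by the fuzzifying operation \eqref{eq:fuzz}, then
\begin{equation}
R^{\cB}\geq\Lambda^*(R^{\cA}).
\end{equation}
Equivalently, $\cR(\rho;\cB)\geq\cR(\Lambda(\rho);\cA)$ for every state $\rho$.
\end{theorem}

\begin{proof}
Put $C_i=\Lambda^*(\hat A_i)$ and $\beta_i=\mu a_i+(1-\mu)q_i$. Since $0\leq C_i\leq\Id$ and $B_i=\mu a_iC_i+(1-\mu)q_i\Id$, we have
\begin{equation}
\beta_iC_i\leq B_i\leq\beta_i\Id.\label{eq:sand}
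\end{equation}
If $B_i\neq0$, then $0<\|B_i\|\leq\beta_i$, so $\hat B_i\geq B_i/\beta_i\geq C_i$. If $B_i=0$, then $\hat B_i=\Id\geq C_i$. Summing over $i$ proves the claim.
\end{proof}

\begin{corollary}\label{co:R}
For all $d$ and $n$, the measures $\cR$ and $\cR'$ are non-decreasing under mixing with any trivial observable, and in particular under white noise. Moreover, $\cR'$ is non-decreasing under every fuzzifying operation whose channel maps the maximally mixed state to the maximally mixed state.
\end{corollary}

\subsection{Necessity and uniqueness of the score}

One may ask whether a smaller change of the score $1-a$ would have been enough. The next theorem rules out every bounded score, and also the score $-\log a$. All observables in this subsection have non-zero effects.

\begin{theorem}\label{th:unique}
Let $f$ be a score.
\begin{enumerate}
\item[(i)] Suppose that $\cE_f$ is monotone under white noise for all qubit observables, or that $\cE'_f$ is monotone under white noise for all observables in all dimensions. Then there is a constant $c>0$ such that $f(a)\geq c/a$ for all $0<a\leq1/2$.
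\item[(ii)] In any fixed dimension, $\cE_f$ is non-decreasing under mixing with trivial observables if and only if $f(a)=c\,(1/a-1)$ for some $c>0$. The same holds for $\cE_f'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $f_n=f(1/n)$, and let $2\leq j\leq n$ be integers. Take $A_1=\Pi$, $A_i=(\Id-\Pi)/(n-1)$ for $i\geq2$, and $\lambda=1/j$. Then $\cE_f(\cA)=f_{n-1}$ and $\cE'_f(\cA)=(1-1/d)f_{n-1}$.

The first effect of $\cA^\lambda$ has norm at least $1/j$, and it occurs with probability at least $(1-1/j)/n$ in every state. The other effects have norm at least $1/n$. Since $f_j\leq f_n$, it follows that $\cE_f(\rho;\cA^\lambda)\leq f_n-\frac{1-1/j}n(f_n-f_j)$ for all $\rho$. Thus either hypothesis, with $d\to\infty$ in the second case, implies
\begin{equation}
f_{n-1}\leq f_n-\frac{1-1/j}n\,(f_n-f_j).\label{eq:rec}
\end{equation}

First take $j=2$ and put $D_n=f_n-f_2$. Then $D_{n-1}\leq(1-\frac1{2n})D_n\leq\sqrt{n/(n+1)}\,D_n$, so $D_n/\sqrt{n+1}$ is non-decreasing. For $j\geq3$, we have $f_j\leq CD_j$ with $C=f_3/D_3$. Therefore,
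\begin{equation}
\frac{f_j}{f_n}\leq C\,\frac{D_j}{D_n}\leq C\sqrt{\frac{j+1}{n+1}}\qquad(3\leq j\leq n).
\end{equation}
Next take $n\geq9$ and $j=\lfloor\sqrt n\rfloor$ in Eq.~\eqref{eq:rec}. This gives
\begin{equation}
\frac{f_{n-1}}{n-1}\leq(1+\epsilon_n)\frac{f_n}n,\qquad\epsilon_n=\frac1{n-1}\Big(\frac1j+\frac{f_j}{f_n}\Big)=O(n^{-5/4}).
\end{equation}
The product $\prod_{n\geq9}(1+\epsilon_n)$ converges, so $c_0=\inf_{n\geq2}f_n/n$ is positive. For $a\leq1/2$, we get $f(a)\geq f_{\lfloor1/a\rfloor}\geq c_0/(2a)$.

(ii) Sufficiency follows from Corollary~\ref{co:R}. For necessity, put $\phi(a)=af(a)$. Both measures take the value $\sum_i\phi(q_i)$ on the trivial observable $\{q_i\Id\}$. Any two trivial observables with three outcomes can be converted into each other by taking $\mu=0$, so this value is the same for all of them. Comparing $(y,z,1-y-z)$ with $(\frac{y+z}2,\frac{y+z}2,1-y-z)$ gives
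\begin{equation}
\phi(y)+\phi(z)=2\phi\Big(\frac{y+z}2\Big)\qquad(y,z>0,\ y+z<1).
\end{equation}
This is Jensen's equation, so the continuous function $\phi$ is affine on $(0,1/2)$. For $y\in[1/2,1)$, choosing $0<z<1-y$ shows that the same affine formula holds at $y$. Continuity and $\phi(1)=0$ give $\phi(a)=c(1-a)$, and $c>0$ because $f$ is strictly decreasing.
\end{proof}

\section{Relation with the resource theory of sharpness}\label{sec:resource}

In the resource theory of Ref.~\cite{BKM}, the maximal observables are the sharp ones and the free observables are the trivial ones. By Lemma~\ref{le:Rb}, $\cR$ and $\cR'$ identify both classes exactly. This is not so for $\cE$ and $\cE'$, which come arbitrarily close to $0$ on trivial observables.

For a general channel, however, Theorem~\ref{th:R} compares the two observables at different states, and it does not make $\cR$ or $\cR'$ monotone under every operation \eqref{eq:fuzz}. The dependence on the state can be removed by admitting all outcome distributions which are compatible with the norms $a_i$. Define
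\begin{equation}
\overline{\cR}(\cA)=\max\Big\{\sum_iy_i:\ 0\leq y_i\leq1,\ \sum_ia_iy_i\leq1\Big\}-1.\label{eq:Rbar}
\end{equation}

\begin{proposition}
The measure $\overline{\cR}$ satisfies $\cR\leq\overline{\cR}\leq n-S$ and is non-decreasing under all fuzzifying operations. Among the functions on $n$-outcome observables of all dimensions which are non-decreasing under these operations and are at least $\cR$, it is the smallest.
\end{proposition}

\begin{proof}
For every state $\rho$, the vector $y_i=\tr[\rho\hat A_i]$ is feasible in Eq.~\eqref{eq:Rbar}, so $\cR\leq\overline{\cR}$. Every feasible $y$ satisfies $\sum_iy_i-1\leq\sum_iy_i(1-a_i)\leq n-S$. By Eq.~\eqref{eq:sand}, it also satisfies
\begin{equation}
\sum_i\|B_i\|y_i\leq\mu\sum_ia_iy_i+(1-\mu)\sum_iq_iy_i\leq1,
\end{equation}
so it is feasible for $\cB$. This proves monotonicity.

Now let $\cM\geq\cR$ be non-decreasing under fuzzifying operations, and let $y$ be optimal for $\cA$. Then $\sum_ia_iy_i=1$, because otherwise $S\geq1$ would allow some $y_i$ to be increased. Hence $C_i=A_i\oplus a_iy_i$ defines an observable $\cC$ on $\cH\oplus\mathbb C$ with $\|C_i\|=a_i$. Evaluating $R^{\cC}$ on the added dimension gives $\cR(\cC)\geq\overline{\cR}(\cA)$. The observable $\cA$ is obtained from $\cC$ through the channel which embeds $\cH$ in $\cH\oplus\mathbb C$. Therefore, $\cM(\cA)\geq\cM(\cC)\geq\cR(\cC)\geq\overline{\cR}(\cA)$.
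\end{proof}

The upper bound $n-S$ is itself a known monotone, since $S-1$ is the robustness of measurement of Skrzypczyk and Linden \cite{SL}. Together with Lemma~\ref{le:Rb}, the proposition shows that it agrees with $\cR'$, $\cR$ and $\overline{\cR}$ up to a factor of $d$.

\section{Conclusion}\label{sec:co}

We have determined all pairs $(d,n)$ at which the instrument-independent measures of Ref.~\cite{Mitra} are monotone under white noise. For $\cE$ the condition is $n\leq3$. For $\cE'$ it is $n<N(d)$, which places no restriction on $n$ up to dimension nine. This settles Mitra's conjecture, negatively for $\cE$ and positively for $\cE'$. We have then shown that counting failed repetitions gives instrument-independent measures which are monotone under all trivial noise in every dimension, and that this requirement fixes the score up to a factor.

Theorem~\ref{th:unique}(i) gives only a necessary condition for monotonicity under white noise alone, and we have not classified all scores with that weaker property. Extending the construction to observables with continuous outcomes is also left open.

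\begin{thebibliography}{99}
\bibitem{Carmeli} C. Carmeli, T. Heinonen, and A. Toigo, \emph{Intrinsic unsharpness and approximate repeatability of quantum measurements}, J. Phys. A \textbf{40}, 1303 (2007).
\bibitem{Busch} P. Busch, \emph{On the sharpness and bias of quantum effects}, Found. Phys. \textbf{39}, 712 (2009).
\bibitem{BaekSon} K. Baek and W. Son, \emph{Unsharpness of generalized measurement and its effects in entropic uncertainty relations}, Sci. Rep. \textbf{6}, 30228 (2016).
\bibitem{LiuLuo} Y. Liu and S. Luo, \emph{Quantifying unsharpness of measurements via uncertainty}, Phys. Rev. A \textbf{104}, 052227 (2021).
\bibitem{Mitra} A. Mitra, \emph{Quantifying unsharpness of observables in an outcome-independent way}, Int. J. Theor. Phys. \textbf{61}, 236 (2022); arXiv:2201.02578. We use the numbering of the arXiv version.
\bibitem{BKM} F. Buscemi, K. Kobayashi, and S. Minagawa, \emph{A complete and operational resource theory of measurement sharpness}, Quantum \textbf{8}, 1235 (2024).
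\bibitem{SL} P. Skrzypczyk and N. Linden, \emph{Robustness of measurement, discrimination games, and accessible information}, Phys. Rev. Lett. \textbf{122}, 140403 (2019).
\bibitem{Tendick} L. Tendick, M. Kliesch, H. Kampermann, and D. Bru\ss, \emph{Distance-based resource quantification for sets of quantum measurements}, Quantum \textbf{7}, 1003 (2023).
\bibitem{BJN} K. Baek, Y. Jo, and H. Nha, \emph{Maximal coherence of quantum measurement and the resource theory of sharpness}, arXiv:2607.05847 (2026).
\bibitem{Kuang} J. Kuang, T. Nagasawa, K. Torii, and F. Buscemi, \emph{Quantifying measurement objectivity: A retrodictive approach}, arXiv:2608.17410 (2026).
\bibitem{YKL} H. P. Yuen, R. S. Kennedy, and M. Lax, \emph{Optimum testing of multiple hypotheses in quantum detection theory}, IEEE Trans. Inf. Theory \textbf{21}, 125 (1975).
\end{thebibliography}

\end{document}
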